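\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{boxtheorem}{Box Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\kk}{\mathsf k}
\newcommand{\kt}{\kk\llbracket t\rrbracket}
\newcommand{\NQ}{\mathcal N_{J_Q}}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\newcommand{\DD}{\mathfrak D}
\title{Equations of Jordan type loci in the nilpotent commutator of a stable partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
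A partition $Q$ is \emph{stable} if any two of its parts differ by at least two. The partitions $P$ whose generic commuting Jordan type $\DD(P)$ is $Q$ form a box, by a theorem of J.~Irving, T.~Ko\v{s}ir and M.~Mastnak. Each such $P$ has a locus in the space of nilpotent matrices commuting with a Jordan matrix of type $Q$. M.~Boij, A.~Iarrobino and L.~Khatami showed that the closure of this locus is an irreducible complete intersection when $Q$ has two parts. They conjectured that for $Q$ with $\ell$ parts it is an irreducible complete intersection of codimension $\ell(P)-\ell$, with equations of degree at most $\ell$.

We prove this conjecture for every stable $Q$, over every infinite field. The equations are coefficients of principal minors of an $\ell\times\ell$ matrix of polynomials, and they are read off by matching the letters of the Burge code of $P$ as parentheses. We also show that the closures are normal, determine all inclusions among them, and give an example whose singularities are not rational.
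\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $\kk$ is an infinite field. The \emph{Jordan type} $P_B$ of a nilpotent $n\times n$ matrix $B$ over $\kk$ is the partition of $n$ that lists the sizes of its Jordan blocks. We write $\ell(P)$ for the number of parts of a partition $P$, and $J_P$ for a Jordan matrix of type $P$. The nilpotent matrices that commute with $B$ form an irreducible variety $\mathcal N_B$ \cite{Ba1}. Its general element therefore has a well defined Jordan type, which depends only on $P=P_B$ and is denoted by $\DD(P)$.

The map $\DD$ was studied by P.~Oblak, D.~Panyushev, R.~Basili and A.~Iarrobino \cite{Ob,Pan,BaI}. T.~Ko\v{s}ir and P.~Oblak proved that it is idempotent \cite{KO}. Its fixed points are the \emph{stable} partitions, those whose parts differ pairwise by at least two \cite{BaI,Pan}. Oblak's recursive formula for $\DD(P)$ was proved by Basili \cite{Ba2}. We refer to the surveys of L.~Khatami \cite{Kh} and T.~Ko\v{s}ir \cite{Ko} for the history and the present state of the subject.

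A.~Iarrobino, L.~Khatami, B.~Van Steirteghem and R.~Zhao described $\DD^{-1}(Q)$ for stable $Q$ with two parts, and conjectured the shape of the answer in general \cite{IKVZ}. J.~Irving, T.~Ko\v{s}ir and M.~Mastnak proved their conjecture by means of the Burge code, a word in two letters $\alpha,\beta$ that we recall in Definition~\ref{def:burge}. Let $Q=(q_1>\dots>q_\ell)$ be stable. The \emph{box} of $Q$ is the set of integer vectors $I=(i_1,\dots,i_\ell)$ with
\[
1\le i_a\le q_a-q_{a+1}-1\quad(1\le a<\ell),\qquad 1\le i_\ell\le q_\ell .
\]
For $I$ in the box we put $|I|=i_1+\dots+i_\ell$ and
\[
e_0=|I|,\qquad e_a=q_a-q_{a+1}-i_a\ge 1\quad (1\le a<\ell).
\]

\begin{boxtheorem}[{\cite[Theorem 1, Corollary 2]{IKM}}]
If $P$ has Burge code $w_1w_2\cdots$, then the parts of $\DD(P)$ are the integers $s$ with $w_sw_{s+1}=\beta\alpha$. Consequently $\DD^{-1}(Q)$ consists of the partitions $P^Q_I$, for $I$ in the box of $Q$, with Burge codes
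\begin{equation}\label{eq:code}
\alpha^{q_\ell-i_\ell}\beta^{i_\ell}\alpha^{e_{\ell-1}}\beta^{i_{\ell-1}}\cdots\alpha^{e_1}\beta^{i_1}\alpha .
\end{equation}
The partition $P^Q_I$ has $|I|$ parts.
\end{boxtheorem}

\begin{definition}
For $P=P^Q_I$ we let $W^Q_P=W^Q_I=\{B\in\NQ: P_B=P\}$. This is a locally closed subset of $\NQ$, which is a linear space since the parts of $Q$ are distinct.
\end{definition}

The closest earlier work is that of M.~Boij, A.~Iarrobino and L.~Khatami. For $\ell=2$ they proved that $\overline{W^Q_P}$ is an irreducible complete intersection of codimension $\ell(P)-2$, and gave its equations \cite[Theorem 1.3]{BIK}. They conjectured that for every $\ell$ it is an irreducible complete intersection of codimension $\ell(P)-\ell$, defined in degrees at most $\ell$ \cite[Conjecture 4.2]{BIK}. To our knowledge the conjecture has remained open for all $\ell\ge3$. Our main result proves it, with explicit equations and with normality in addition.

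An element $B\in\NQ$ is given by an $\ell\times\ell$ matrix $M_B$ of polynomials in $t$ (see Section~\ref{sec:background}). For an $\ell\times \ell$ matrix $M$ let $D_{a,b}(M)$ be the principal minor on the rows and columns $a,a+1,\dots,b$. For $1\le a\le b\le \ell$ put
\begin{equation}\label{eq:nu}
\nu_I(a,b)=\min_{a-1\le s\le b}\big((e_{a-1}+\dots+e_{s-1})+(i_{s+1}+\dots+i_b)\big),
\end{equation}
where empty sums are zero. In particular $\nu_I(1,b)=i_1+\dots+i_b$.

\begin{theorem}\label{thm:main}
Let $Q$ be a stable partition with $\ell$ parts, and let $P=P^Q_I$ be any partition with $\DD(P)=Q$.
\begin{enumerate}
\item The ideal of $\overline{W^Q_P}$ in $\kk[\NQ]$ is generated by the equations $E^Q_I$ of Definition~\ref{def:eq}. These are a regular sequence of $\ell(P)-\ell$ forms, each of degree at most $\ell$.
\item The variety $\overline{W^Q_P}$ is irreducible and normal, and remains so over the algebraic closure of $\kk$.
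\item A matrix $B\in\NQ$ lies in $\overline{W^Q_P}$ if and only if $M=M_B$ satisfies
\begin{equation}\label{eq:ineq}
\ord D_{a,b}(M)\ge\nu_I(a,b)\qquad\text{for all }1\le a\le b\le\ell .
\end{equation}
\end{enumerate}
\end{theorem}

From \cite{BIK} we take the idea of working with orders of vanishing of matrices over $\kt$. The rest of the argument is different. It does not use the case $\ell=2$, and it computes no powers of $B$. In Section~\ref{sec:background} we show that $I=\DD(P)-\DD(P^-)$, where $P^-$ is $P$ without its first column, and we define the equations. In Section~\ref{sec:tridiagonal} we prove that they define a normal complete intersection (Proposition~\ref{prop:ci}). We do so by restricting to tridiagonal matrices and then degenerating to the jets of a system of binomials. In Section~\ref{sec:tropical} we show that a general element of $W^Q_P$ has a triangular factorization that forces \eqref{eq:ineq}. A dimension count then finishes the proof, and we deduce all inclusions among the closures (Corollary~\ref{cor:order}).

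In Section~\ref{sec:remarks} we find the components of the intersection of two closures when $\ell=2$, a problem raised in \cite[\S4.1]{BIK}. We also show that in Theorem~\ref{thm:main} normality cannot be improved to rational singularities.

\section{Notations and background}\label{sec:background}

We write $[a,b]=\{a,\dots,b\}$ and $m_+=\max\{m,0\}$. For a power series $f$ in $t$, its order is $\ord f$ and its coefficient of $t^j$ is $[t^j]f$.

We first recall the Burge code \cite{Bu}, following \cite{IKM}. For a partition $P$, let $j_1$ be its largest part, let $j_2$ be its largest part that is at most $j_1-2$, and so on. Put $\mathsf R(P)=\{j_1,j_2,\dots\}$. The partition $\partial P$ is obtained by lowering one part of size $j$ to $j-1$, for each $j\in\mathsf R(P)$. Thus $\partial$ reduces the number of parts by one if $1\in\mathsf R(P)$, and preserves it otherwise.

\begin{definition}\label{def:burge}
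The \emph{Burge code} of $P$ is the word $w_1w_2\cdots w_m$, where $w_s=\beta$ if $1\in\mathsf R(\partial^{s-1}P)$ and $w_s=\alpha$ otherwise. Here $m$ is least such that $\partial^{m-1}P$ is empty.
\end{definition}

Let $P^-$ be the partition obtained by subtracting one from every part of $P$, and let $Q-I=(q_1-i_1,\dots,q_\ell-i_\ell)$. Parts equal to zero are ignored.

\begin{lemma}\label{lem:column}
If $P=P^Q_I$, then $\DD(P^-)=Q-I$.
\end{lemma}

\begin{proof}
The code of $\partial^sP$ is $w_{s+1}w_{s+2}\cdots$. By the Box Theorem the parts of $\DD(\partial^sP)$ are the numbers $(q_a-s)_+$, so
\begin{equation}\label{eq:size}
|\partial^sP|=\sum_a(q_a-s)_+\qquad(s\ge0).
\end{equation}
The number of parts of $\partial^sP$ is the number of letters $\beta$ in positions greater than $s$. In \eqref{eq:code} the letters $\beta$ occupy the intervals $[q_a-i_a+1,q_a]$. Hence
\[
\ell(\partial^sP)=\sum_a\big((q_a-s)_+-(q_a-i_a-s)_+\big).
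\]
From the definitions, $\mathsf R(P^-)=\{j-1:j\in\mathsf R(P),\ j\ge2\}$, and therefore $\partial(P^-)=(\partial P)^-$. This holds for every partition, so
\[
|\partial^s(P^-)|=|\partial^sP|-\ell(\partial^sP)=\sum_a(q_a-i_a-s)_+\qquad(s\ge0).
\]
Now apply \eqref{eq:size} to $P^-$. A partition $(p_1,p_2,\dots)$ is determined by the numbers $\sum_a(p_a-s)_+$, and the lemma follows.
\end{proof}

We identify $\kk^n$ with $V=\bigoplus_{a=1}^\ell\kt/(t^{q_a})$, whose elements are columns, so that $J_Q$ is multiplication by $t$. Let $\mathcal H_Q$ be the set of $\ell\times\ell$ matrices $M=(m_{ab})$ over $\kt$ with
\[
\ord m_{aa}\ge1,\qquad \ord m_{ab}\ge q_a-q_b\quad(a<b).
\]
The second condition says that $M$ induces an endomorphism of $V$. It makes $M$ lower triangular modulo $t$, so the first condition says that this endomorphism is nilpotent. We thus have a linear surjection $\mathcal H_Q\to\NQ$. Its kernel consists of the matrices whose row $a$ is divisible by $t^{q_a}$ for all $a$.

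We call any preimage of $B$ a \emph{representative} of $B$. We let $M_B$ be the representative whose row $a$ consists of polynomials of degree less than $q_a$. The coefficients of $M_B$ are the coordinates on $\NQ$. For $\ell=2$ this is the transpose of the matrix used in \cite{BIK}.

To define the equations we read \eqref{eq:code} backwards and change its two outer runs of $\alpha$. This gives the word
\[
\omega_I=\omega_1\omega_2\cdots\omega_\ell,\qquad \omega_a=\alpha^{e_{a-1}}\beta^{i_a}.
\]
Regard $\alpha$ as an opening and $\beta$ as a closing parenthesis, and call a matched pair of letters an \emph{arc}. Since $e_0=|I|$, every $\beta$ is matched, so there are $|I|$ arcs. An arc $\gamma$ has \emph{support} $[a,b]$ if its $\alpha$ lies in $\omega_a$ and its $\beta$ lies in $\omega_b$. Let $n(\gamma)$ be the number of arcs strictly inside $\gamma$. The arcs with $n(\gamma)=0$ are called \emph{peaks}. There are $\ell$ of them, the $a$-th lying in $\omega_a$.

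\begin{definition}\label{def:eq}
For an arc $\gamma$ with support $[a,b]$, let
\[
F_\gamma(M)=[t^{n(\gamma)}]\,D_{a,b}(M).
\]
We let $E^Q_I\subset\kk[\NQ]$ be the list of the $|I|-\ell$ polynomials $F_\gamma(M_B)$, where $\gamma$ runs over the arcs that are not peaks. The polynomial $F_\gamma$ is homogeneous of degree $b-a+1\le\ell$.
\end{definition}

\begin{lemma}\label{lem:arcs}
The number of arcs with support contained in $[a,b]$ is $\nu_I(a,b)$. In particular, if $M\in\mathcal H_Q$ satisfies \eqref{eq:ineq}, then $F_\gamma(M)=0$ for all arcs $\gamma$.
\end{lemma}

\begin{proof}
These arcs are the matched pairs of the word $\omega_a\cdots\omega_b$. Cut this word anywhere, and count the letters $\alpha$ to the left of the cut together with the letters $\beta$ to its right. Every matched pair contributes at least one. Now cut just after the last unmatched $\beta$, or at the beginning if there is none. Then every matched pair contributes exactly one, and no unmatched letter contributes. So the number of pairs is the minimum of the count over all cuts.

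As the cut moves through $\omega_c$, the count first rises and then falls. The minimum is therefore attained at an end of some $\omega_c$, which gives \eqref{eq:nu}. The last statement follows because an arc with support $[a,b]$ has $n(\gamma)<\nu_I(a,b)$.
\end{proof}

\begin{example}
Let $Q=(u,u-r)$ and $I=(k,l)$. Then $\omega_I=\alpha^{k+l}\beta^k\alpha^{r-k}\beta^l$. The equations are $[t^j]m_{11}$ for $1\le j<k$, then $[t^j]m_{22}$ for $1\le j<\min\{l,r-k\}$, and finally $[t^j]\det M_B$ for $r\le j<k+l$. They generate the ideal of \cite[Definition 2.4]{BIK}.
\end{example}

\begin{example}
Let $P=(8,5,1^3)$. Applying $\partial$ repeatedly gives
\[
(7,4,1,1),\ (6,3,1),\ (5,2),\ (4,1),\ (3),\ (2),\ (1),\ \emptyset .
\]
The code is $\beta^3\alpha\beta\alpha^2\beta\alpha$, so $Q=(8,5,3)$ and $I=(1,1,3)$. In $\omega_I=\alpha^5\beta\cdot\alpha^2\beta\cdot\alpha\beta^3$ two arcs are not peaks. One has support $[2,3]$ and $n(\gamma)=2$. The other has support $[1,3]$ and $n(\gamma)=4$. Write
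\[
M_B=\begin{bmatrix}a&t^3h&t^5h''\\ g&b&t^2h'\\ g''&g'&c\end{bmatrix},
\]
and denote coefficients by subscripts. The two equations are the quadric $F=b_1c_1-g'_0h'_0$ and the cubic
\[
a_1(b_1c_2+b_2c_1-g'_0h'_1-g'_1h'_0)-c_1g_0h_0+a_2F .
\]
\end{example}

\begin{remark}
The bound $\ell$ on the degrees is attained for every $Q$ with $q_\ell\ge2$. Take $i_\ell=2$ and $e_1=\dots=e_{\ell-1}=1$. Then the last $\beta$ of $\omega_I$ is matched in $\omega_1$, and by Theorem~\ref{thm:main} the resulting equation of degree $\ell$ is a minimal generator.
\end{remark}

It is convenient to work first with matrices that are truncated much later than $M_B$. Fix $N=q_1+1$, so that $N\ge 2$ and $N>|I|$. Let $\Nt\subset\mathcal H_Q$ be the space of matrices whose entries are polynomials of degree less than $2N$. Then
\begin{equation}\label{eq:split}
\Nt=\NQ\times K,
\end{equation}
where $\NQ$ is embedded by $B\mapsto M_B$, and $K$ consists of the matrices in $\Nt$ that induce zero on $V$. Both factors are coordinate subspaces.

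\begin{proposition}\label{prop:ci}
Let $\kk$ be algebraically closed. The $|I|-\ell$ polynomials $F_\gamma\in\kk[\Nt]$, for $\gamma$ not a peak, generate a prime ideal of height $|I|-\ell$. The variety $\widetilde X_I\subset\Nt$ that they define is normal.
\end{proposition}

\section{Tridiagonal calculations}\label{sec:tridiagonal}

In this section $\kk$ is algebraically closed, and we prove Proposition~\ref{prop:ci}. Let $S$ be a polynomial ring in $m$ variables. We call a sequence $F_1,\dots,F_c\in S$ \emph{good} if $S/(F_1,\dots,F_c)$ is a normal domain of dimension $m-c$. We use the following standard facts, with the convention $\dim\emptyset=-\infty$.

\begin{lemma}\label{lem:section}
Give the variables of $S$ positive weights, and let $F_1,\dots,F_c$ be homogeneous of positive weights. Let $Z$ be their zero set, and let $\Sigma\subset Z$ be the locus where their Jacobian matrix has rank less than $c$.
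\begin{enumerate}
\item The sequence is good if and only if $\dim Z\le m-c$ and $\dim\Sigma\le m-c-2$.
\item If the sequence becomes good in the remaining variables after some variables are set equal to zero, then it is good.
\end{enumerate}
\end{lemma}

\begin{proof}
If a closed set is stable under the weighted action of $\kk^*$, then each of its components contains the origin. Such a set is connected, and a coordinate hyperplane lowers its dimension by at most one. This applies to $Z$ and $\Sigma$.

If $\dim Z\le m-c$, the quotient ring is a complete intersection, hence Cohen--Macaulay, and its singular locus is $\Sigma$. So (1) follows from Serre's criterion and the connectedness of $Z$.

For (2), let $H$ be the coordinate subspace in question, of codimension $d$, and let $Z',\Sigma'\subset H$ be the loci for the restricted sequence. Then $Z\cap H=Z'$ and $\Sigma\cap H\subseteq\Sigma'$. Hence $\dim Z\le\dim Z'+d$ and $\dim\Sigma\le\dim\Sigma'+d$, and we apply (1).
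\end{proof}

The equations $F_\gamma$ with support $[a,a]$ are the variables $[t^j]m_{aa}$ with $1\le j<\nu_I(a,a)$. We divide by these, and then set further variables equal to zero, so that $M$ becomes the tridiagonal matrix with entries
\begin{equation}\label{eq:tri}
m_{aa}=t^{\nu_I(a,a)}x_a,\qquad m_{s+1,s}=g_s,\qquad m_{s,s+1}=t^{q_s-q_{s+1}}h_s .
\end{equation}
Here $x_a,g_s,h_s$ are polynomials of degree less than $N$ with indeterminate coefficients. Let $A$ be the polynomial ring in these coefficients. Let $\mathfrak a\subset A$ be generated by the $F_\gamma$ whose support has at least two elements. By Lemma~\ref{lem:section}(2), it suffices to show that these generators form a good sequence in $A$.

\subsection*{The forest}
A word is \emph{balanced} if all its letters are matched within it. From a nonempty balanced word $v$, remove the first and last letters for as long as they are matched to each other. This shows that either
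\[
v=\alpha^{f_v}\beta^{f_v},\qquad\text{or}\qquad v=\alpha^{f_v}\,v'\,v''\,\beta^{f_v}
\]
with $f_v\ge0$ and with $v',v''$ nonempty and balanced. In the first case we call $v$ a \emph{leaf}. In the second case we call $v$ an \emph{inner node}, we fix one such decomposition, and we call $v',v''$ the \emph{children} of $v$. We start from the subwords of $\omega_I$ spanned by the outermost arcs and decompose repeatedly. The result is a forest of binary trees, whose nodes are subwords of $\omega_I$ at definite positions.

Each node $v$ contains a set of peaks numbered by an interval $[a,b]$, which we call its support. Let $n_v$ be the number of arcs in $v$. Let $\sigma_v$ be the length of its initial run of $\alpha$, and $\tau_v$ the length of its final run of $\beta$. There is one leaf for each $a\in[1,\ell]$, and it has
\[
n_v=\sigma_v=\tau_v=f_v=\nu_I(a,a).
\]
An inner node $v$ with support $[a,b]$ has children with supports $[a,s]$ and $[s+1,b]$, for some $s=s(v)$. Distinct inner nodes have distinct values of $s$. We have
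\begin{equation}\label{eq:numerics}
n_v=f_v+n_{v'}+n_{v''},\quad \sigma_v=f_v+\sigma_{v'},\quad\tau_v=f_v+\tau_{v''},\quad \tau_{v'}+\sigma_{v''}=q_s-q_{s+1}.
\end{equation}
For the last identity, note that $v'$ and $v''$ are adjacent, and that each begins with $\alpha$ and ends with $\beta$. So the two runs in question are the full runs $\beta^{i_s}$ and $\alpha^{e_s}$ of $\omega_I$.

The $f_v$ outer arcs of the inner node $v$ have support $[a,b]$, and give the equations
\begin{equation}\label{eq:outer}
[t^{\,n_{v'}+n_{v''}+j}]\,D_{a,b},\qquad 0\le j<f_v .
\end{equation}
As $v$ runs over the inner nodes, these are exactly the generators of $\mathfrak a$. We denote their number by $c$.

\subsection*{A degeneration}
For the leaf $v$ with support $[a,a]$ put $x_v=x_a$. For each inner node $v$, introduce a new polynomial $x_v$ of degree less than $N$ with indeterminate coefficients, and put $w_v=g_{s(v)}h_{s(v)}$. Let $A'$ be the polynomial ring over $A$ in the new coefficients, and let $z$ be one more variable.

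We define $\rho_v,\lambda_v,\kappa_v\in A'[z][t]$ recursively. For a leaf, $\rho_v=\lambda_v=1$ and $\kappa_v=0$. For an inner node,
\begin{equation}\label{eq:rec}
\begin{bmatrix}\phi_v&\rho_v\\ \lambda_v&\psi_v\end{bmatrix}
=\begin{bmatrix}x_{v'}&\rho_{v'}\\ \lambda_{v'}&\kappa_{v'}\end{bmatrix}
\begin{bmatrix}1&0\\0&-w_v\end{bmatrix}
\begin{bmatrix}x_{v''}&\rho_{v''}\\ \lambda_{v''}&\kappa_{v''}\end{bmatrix},
\qquad \kappa_v=zt^{f_v}\psi_v .
\end{equation}
Observe that $\phi_v,\rho_v,\lambda_v,\kappa_v$ involve $x_u$ only for proper descendants $u$ of $v$. Put
\[
G_v=\phi_v-zt^{f_v}x_v,\qquad
\mathcal R=A'[z]\big/\big([t^j]G_v:\ v\text{ inner},\ 0\le j<N\big).
\]

\begin{lemma}\label{lem:one}
The ring $\mathcal R/(z-1)$ is a polynomial ring in $c$ variables over $A/\mathfrak a$.
\end{lemma}

\begin{proof}
Set $z=1$. For $f_v\le j<N$, the relation $[t^j]G_v$ expresses $[t^{j-f_v}]x_v$ in terms of the $g_s$, the $h_s$, and the $x_u$ for proper descendants $u$ of $v$. We eliminate these variables, starting from the bottom of the forest. What remains is a polynomial ring $A''$ over $A$ in the top $f_v$ coefficients of each inner $x_v$, that is, in $c$ variables. The remaining relations are $[t^j]\phi_v$ for $0\le j<f_v$. We must show that they generate $\mathfrak aA''$.

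Let $\mathfrak b_v\subset A''$ be generated by the remaining relations of the inner nodes of the subtree with root $v$. Let $c_v$ be the sum of the $f_u$ over these nodes, so that $c_v\le|I|<N$. For a leaf, $\mathfrak b_v=0$ and $c_v=0$. With the conventions $D_{a,a-1}=1$ and $D_{a+1,a-1}=0$, define for $v$ with support $[a,b]$
\[
T_v=t^{-n_v}\begin{bmatrix}D_{a,b}&t^{\tau_v}D_{a,b-1}\\ t^{\sigma_v}D_{a+1,b}&t^{\sigma_v+\tau_v}D_{a+1,b-1}\end{bmatrix}.
\]
We prove the following by induction on $v$.
\begin{itemize}
\item[(i)] The ideal $\mathfrak b_v$ is generated by the polynomials \eqref{eq:outer} of the inner nodes of the subtree with root $v$.
\item[(ii)] Over $A''/\mathfrak b_v$, the entries of $T_v$ are polynomials in $t$, and
\[
T_v\equiv\begin{bmatrix}x_v&\rho_v\\ \lambda_v&\kappa_v\end{bmatrix}\pmod{t^{N-c_v}}.
\]
\end{itemize}
Both statements are clear for a leaf. Let $v$ be inner, and let $s=s(v)$. Since $M$ is tridiagonal, we have the classical identity for continuants
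\[
D_{p,p'}=D_{p,s}D_{s+1,p'}-t^{q_s-q_{s+1}}w_v\,D_{p,s-1}D_{s+2,p'}\qquad(p\le s+1,\ p'\ge s).
\]
We apply it with $p\in\{a,a+1\}$ and $p'\in\{b-1,b\}$. Using \eqref{eq:numerics}, we get
\begin{equation}\label{eq:transfer}
T_{v'}\begin{bmatrix}1&0\\0&-w_v\end{bmatrix}T_{v''}
=\begin{bmatrix}t^{f_v}(T_v)_{11}&(T_v)_{12}\\ (T_v)_{21}&t^{-f_v}(T_v)_{22}\end{bmatrix}.
\end{equation}
Work modulo $\mathfrak b_{v'}+\mathfrak b_{v''}$. By induction, \eqref{eq:transfer} is congruent to the matrix on the left of \eqref{eq:rec} modulo $t^{N-c_v+f_v}$. In particular
\[
t^{-n_{v'}-n_{v''}}D_{a,b}\equiv\phi_v\pmod{t^{N-c_v+f_v}}.
\]
Comparing the coefficients of $t^j$ for $0\le j<f_v$ gives (i). Modulo $\mathfrak b_v$ we have $\phi_v\equiv t^{f_v}x_v\pmod{t^N}$, and division by $t^{f_v}$ gives the $(1,1)$ entry of (ii). The other three entries follow directly from the congruence between \eqref{eq:transfer} and \eqref{eq:rec}. Statement (i) for the roots of the forest proves the lemma.
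\end{proof}

\begin{lemma}\label{lem:zero}
For $z=0$, the polynomials $[t^j]G_v$, with $v$ inner and $0\le j<N$, form a good sequence in $A'$.
\end{lemma}

\begin{proof}
For $z=0$ all $\kappa_v$ vanish. For inner $v$ we then have
\begin{equation}\label{eq:binomial}
\rho_v=x_{v'}\rho_{v''},\qquad\lambda_v=\lambda_{v'}x_{v''},\qquad
G_v=x_{v'}x_{v''}-w_v\rho_{v'}\lambda_{v''}.
\end{equation}
The equations are homogeneous for the positive weights given in the proof of Proposition~\ref{prop:ci} below. Let $m$ be the number of variables of $A'$, let $C$ be the number of equations, and let $Z$ and $\Sigma$ be as in Lemma~\ref{lem:section}.

Set all coefficients of all $g_s,h_s$ equal to zero. The equations become $x_{v'}x_{v''}\equiv0\pmod{t^N}$, and different $v$ involve disjoint sets of variables. The solution set of one such congruence is a union of $N+1$ linear spaces of codimension $N$. So the equations have codimension $C$ in this subspace. A coordinate hyperplane lowers the dimension of a weighted cone by at most one. Hence $\dim Z\le m-C$, and the part of $Z$ where two given coefficients of the $g_s,h_s$ vanish has dimension at most $m-C-2$.

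By Lemma~\ref{lem:section}(1), it remains to show that the Jacobian has rank $C$ at every point of $Z$ where at most one coefficient of the $g_s,h_s$ vanishes. At such a point the product of all the $w_u$ has order at most one. By \eqref{eq:binomial},
\[
\rho_v\lambda_v=x_{v'}x_{v''}\,\lambda_{v'}\rho_{v''}\equiv w_v(\rho_{v'}\lambda_{v'})(\rho_{v''}\lambda_{v''})\pmod{t^N}.
\]
By induction, $\rho_v\lambda_v$ is congruent to the product of the $w_u$ over the inner nodes $u$ of the subtree with root $v$. Since $N\ge2$, we get $\ord(x_{v'}x_{v''})\le1$. So one of $x_{v'},x_{v''}$ is a unit modulo $t^N$. Let $v^*$ be the other child of $v$.

Consider the square part of the Jacobian given by the coefficients of the $x_{v^*}$, for $v$ inner. The polynomial $G_u$ involves $x_{v^*}$ only if $v$ lies in the subtree with root $u$, so this matrix is block triangular. Its diagonal block for $v$ is multiplication by a unit on $\kk[t]/(t^N)$. Hence it is invertible.
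\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
We first grade $A'[z]$. Let $d_v$ be one more than the number of proper ancestors of $v$. Put $\mu_v=0$ for a leaf, and $\mu_v=\mu_{v'}+\mu_{v''}+d_v+1$ for an inner node. We give $t$ weight $0$ and $z$ weight $1$. The coefficients of $x_v$ get weight $\mu_v+d_v$. The coefficients of $g_{s(v)}$ and $h_{s(v)}$ get weight $d_v+1$, and those of the remaining $g_s,h_s$ get weight $1$. All variables of $A'[z]$ then have positive weight. Induction using \eqref{eq:rec} shows that
\[
\rho_v,\ \lambda_v,\ \kappa_v,\ G_v\quad\text{are homogeneous of weights}\quad \mu_v,\ \mu_v,\ \mu_v-d_v,\ \mu_v+d_v+1 .
\]

By Lemma~\ref{lem:zero} and Lemma~\ref{lem:section}(2), the ring $\mathcal R$ is a normal domain of dimension $\dim A+1$. We have $z\ne0$ in $\mathcal R$, because $\dim\mathcal R/(z)=\dim A$. Since $z$ has weight one,
\[
\mathcal R[z^{-1}]\cong\big(\mathcal R/(z-1)\big)[z,z^{-1}].
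\]
So $\mathcal R/(z-1)$ is a normal domain of dimension $\dim A$. By Lemma~\ref{lem:one}, the ring $A/\mathfrak a$ is a normal domain of dimension $\dim A-c$. Thus the $c$ generators of $\mathfrak a$ form a good sequence. Lemma~\ref{lem:section}(2), now for the standard grading, completes the proof.
\end{proof}

\begin{remark}
The ring $\mathcal R/(z)$ is the coordinate ring of a jet scheme of the binomial complete intersection \eqref{eq:binomial}. For a single inner node it is a jet scheme of the quadric cone $xy=gh$. These are the jets that appear in \cite[\S2]{BIK}, and earlier in the work of T.~Ko\v{s}ir and B.~A.~Sethuraman \cite{KS}. M.~Musta\c{t}\u{a} proved that the jet schemes of toric local complete intersections are irreducible \cite{Mu}. We argued directly because we also need normality.
\end{remark}

\section{Tropical calculations}\label{sec:tropical}

We keep $\kk$ algebraically closed until the last step of the proof of Theorem~\ref{thm:main}. We call a pair $(L,U)$ of $\ell\times\ell$ matrices over $\kt$ \emph{$I$-admissible} if $L$ is lower triangular, $U$ is upper triangular with ones on the diagonal, and
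\[
\ord L_{aa}\ge i_a,\qquad \ord U_{ab}\ge q_a-q_b-i_a\quad(a<b).
\]

\begin{lemma}\label{lem:tropical}
If $(L,U)$ is $I$-admissible, then $LU$ lies in $\mathcal H_Q$ and satisfies \eqref{eq:ineq}. For any given $a\le b$ there is an $I$-admissible pair, with entries among $0,1,t,\dots,t^{N-1}$, such that $\ord D_{a,b}(LU)=\nu_I(a,b)$.
\end{lemma}

\begin{proof}
For $a\le b$ we have $(LU)_{ab}=\sum_{p\le a}L_{ap}U_{pb}$. The term $p=a$ has order at least $q_a-q_b$ if $a<b$, and at least $1$ if $a=b$. A term with $p<a$ has order at least $q_p-i_p-q_b>q_a-q_b$. Hence $LU\in\mathcal H_Q$.

Put $\varepsilon(p)=e_1+\dots+e_{p-1}$. Then $\ord U_{pp'}\ge\varepsilon(p')-\varepsilon(p)$ for all $p,p'$. By the Cauchy--Binet formula,
\[
D_{a,b}(LU)=\sum_S\det L_{[a,b],S}\,\det U_{S,[a,b]},
\]
where $S$ runs over the subsets of $[1,b]$ with $b-a+1$ elements. The term $S=[a,b]$ has order at least $i_a+\dots+i_b$, which is the entry $s=a-1$ of \eqref{eq:nu}.

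For any other $S$ we have $a\ge2$. Let $s$ be the largest element of $[a,b]\setminus S$. Then $S=S'\cup[s+1,b]$, where $S'\subseteq[1,s-1]$ has $s-a+1$ elements. Both submatrices are block triangular. The first determinant is divisible by $L_{s+1,s+1}\cdots L_{bb}$, so it has order at least $i_{s+1}+\dots+i_b$. The second equals $\det U_{S',[a,s]}$. As $\varepsilon$ is increasing, its order is at least
\[
\sum_{p=a}^s\varepsilon(p)-\sum_{p\in S'}\varepsilon(p)\ \ge\ \varepsilon(s)-\varepsilon(a-1)=e_{a-1}+\dots+e_{s-1}.
\]
This proves \eqref{eq:ineq}.

For the last statement, choose $s$ attaining the minimum in \eqref{eq:nu}, with $s=0$ if $a=1$. Put $L_{p,p-1}=1$ and $U_{p-1,p}=t^{e_{p-1}}$ for $p\in[a,s]$, and put $L_{pp}=t^{i_p}$ for $p\notin[a,s]$. Let all other entries of $L$, and all other off-diagonal entries of $U$, be zero. The submatrix of $LU$ on $[a,b]$ is then lower triangular, with diagonal $t^{e_{a-1}},\dots,t^{e_{s-1}},t^{i_{s+1}},\dots,t^{i_b}$.
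\end{proof}

The link between these factorizations and Jordan types is the set
\[
Y^Q_I=\{B\in\NQ:\ J_Q|_{\im B}\text{ has Jordan type }Q-I\}.
\]

\begin{proposition}\label{prop:inclusion}
Every representative $M$ of an element $B\in Y^Q_I$ can be written as $M=LU$ with $(L,U)$ $I$-admissible. In particular it satisfies \eqref{eq:ineq}.
\end{proposition}

\begin{proof}
We use induction on $\ell$. If $\ell=1$, then $\im B$ has length $q_1-i_1$, so $\ord m_{11}\ge i_1$.

Let $\ell\ge2$. The module $t^{q_2}V$ is cyclic of length $q_1-q_2$, and $B$ acts on it as multiplication by $m_{11}$. Its image $t^{q_2}\im B$ has length $q_1-i_1-q_2=e_1>0$. Hence $\ord m_{11}=i_1$. For $b\ge2$ put $U_{1b}=m_{1b}/m_{11}$. Then
\[
\ord U_{1b}\ge q_1-q_b-i_1>q_2-q_b\ge0 .
\]
In block form we have
\[
M=\begin{bmatrix}m_{11}&0\\ (m_{a1})&M'\end{bmatrix}\begin{bmatrix}1&(U_{1b})\\0&1\end{bmatrix},
\qquad m'_{ab}=m_{ab}-m_{a1}U_{1b}\quad(a,b\ge2).
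\]
The bound on $\ord U_{1b}$ shows that $M'\in\mathcal H_{Q'}$, where $Q'=(q_2,\dots,q_\ell)$. So $M'$ induces a nilpotent endomorphism $B'$ of the sum $V'$ of the last $\ell-1$ summands of $V$.

The second factor is invertible, so $\im B$ is generated by the classes of the columns of the first factor. Thus $\im B=\kt\,y+\im B'$, where $y$ is the class of the first column. The first coordinate of $y$ has annihilator $(t^{q_1-i_1})$, and $t^{q_1-i_1}V'=0$. Therefore $\kt\,y\cong\kt/(t^{q_1-i_1})$ and $\kt\,y\cap V'=0$. It follows that $\im B'$ has type $(q_2-i_2,\dots,q_\ell-i_\ell)$. By induction $M'=L'U'$, with $(L',U')$ admissible for $(i_2,\dots,i_\ell)$. We border $L'$ by the first column of $M$, and $U'$ by the row $(1,U_{12},\dots,U_{1\ell})$, to obtain $L$ and $U$.
\end{proof}

We next show that a general element of $W^Q_I$ lies in $Y^Q_I$. The dimension count for commuting pairs in the proof is the one used in \cite{Bar,Ba1}.

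\begin{proposition}\label{prop:generic}
The locus $W^Q_I$ has codimension $|I|-\ell$ in $\NQ$, and $W^Q_I\cap Y^Q_I$ is dense in $W^Q_I$.
\end{proposition}

\begin{proof}
Put $P=P^Q_I$ and $W=W^Q_I$, and let $O_P$, $O_Q$ be the conjugacy classes of $J_P$, $J_Q$. Let $B\in O_P$ have centralizer algebra $C(B)$. Modulo its radical, $C(B)$ is a product of matrix algebras whose sizes are the multiplicities of the parts of $P$. The nilpotent cone of a matrix algebra is irreducible, of codimension equal to the size. So $\mathcal N_B$ is irreducible of codimension $\ell(P)$ in $C(B)$. Since $\dim O_P=n^2-\dim C(B)$, and likewise for $Q$, we get
\[
\dim O_P+\dim\mathcal N_B=n^2-\ell(P),\qquad \dim O_Q+\dim\NQ=n^2-\ell .
\]
Consider
\[
\mathcal C=\{(J,B)\in O_Q\times O_P: JB=BJ\}.
\]
Its fibre over $B\in O_P$ is a dense open subset of $\mathcal N_B$, because $\DD(P)=Q$. Its fibres over $O_Q$ are isomorphic to $W$. Hence $\dim O_Q+\dim W=n^2-\ell(P)$, which gives the codimension.

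Fix $B\in O_P$, and let $\bar B=B|_{\im B}$, which has type $P^-$. We claim that restriction maps $\mathcal N_B$ onto $\mathcal N_{\bar B}$. Write $\kk^n=V_1\oplus V_2$, where $V_1$ is the sum of the Jordan blocks of $B$ of size one and $V_2$ is the sum of the others. Then $\im B=BV_2$. Every homomorphism $x\kk[x]/(x^p)\to x\kk[x]/(x^{p'})$ extends to a homomorphism $\kk[x]/(x^p)\to\kk[x]/(x^{p'})$. So any element of $\mathcal N_{\bar B}$ extends to an endomorphism of $V_2$ that commutes with $B$. The extension is nilpotent: some power of it kills $BV_2$, and hence maps $V_2$ into $\ker B\cap V_2\subseteq BV_2$. Extending by zero on $V_1$ proves the claim.

By the claim and Lemma~\ref{lem:column}, the $J\in\mathcal N_B$ for which $J|_{\im B}$ has type $Q-I$ contain a dense open subset of $\mathcal N_B$. So the set $\mathcal C^\circ$ of pairs in $\mathcal C$ with this property is dense in each fibre over $O_P$, and hence in $\mathcal C$. The map
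\[
\mathrm{GL}_n\times W\longrightarrow\mathcal C,\qquad(g,B)\longmapsto(gJ_Qg^{-1},gBg^{-1}),
\]
is obtained by base change from the flat orbit map $\mathrm{GL}_n\to O_Q$, so it is open. The preimage of $\mathcal C^\circ$ is therefore dense. This preimage is $\mathrm{GL}_n\times(W\cap Y^Q_I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $W=W^Q_I$, and assume first that $\kk$ is algebraically closed. Let $M_0\in\mathcal H_Q$ induce zero on $V$. The set of $B$ for which $M_B+M_0$ satisfies \eqref{eq:ineq} is closed. It contains $Y^Q_I$ by Proposition~\ref{prop:inclusion}, so it contains $\overline W$ by Proposition~\ref{prop:generic}. Thus
\begin{equation}\label{eq:allreps}
\text{every representative of an element of $\overline W$ satisfies \eqref{eq:ineq}.}
\end{equation}
By Lemma~\ref{lem:arcs} we get $\overline W\times K\subseteq\widetilde X_I$, in the notation of \eqref{eq:split}. Both sides have codimension $|I|-\ell$, and the right side is irreducible, by Propositions~\ref{prop:generic} and~\ref{prop:ci}. Hence
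\begin{equation}\label{eq:product}
\overline W\times K=\widetilde X_I .
\end{equation}
It follows that $\overline W$ is irreducible and normal. The $F_\gamma$ generate the ideal of $\overline W\times K$ in $\kk[\Nt]$. Setting the coordinates of $K$ equal to zero, we see that $E^Q_I$ generates the ideal of $\overline W$. It consists of $|I|-\ell=\ell(P)-\ell$ forms, so it is a regular sequence. This proves (1) and (2). Statement (3) follows from (1), \eqref{eq:allreps} and Lemma~\ref{lem:arcs}.

Now let $\kk$ be any infinite field, and let $W_{\bar\kk}$ be the locus over its algebraic closure $\bar\kk$. The $I$-admissible pairs whose entries are polynomials of degree less than $N$ form an affine space $\mathbb A$, defined over $\kk$. Let $\Phi(L,U)$ be the endomorphism of $V$ induced by $LU$. By Lemmas~\ref{lem:tropical} and~\ref{lem:arcs} we have $LU\in\widetilde X_I$, so $\Phi$ maps $\mathbb A$ into $\overline{W_{\bar\kk}}$ by \eqref{eq:product}. Truncating $L$ and $U$ modulo $t^N$ does not change the induced endomorphism. So the image of $\Phi$ contains $Y^Q_I$ by Proposition~\ref{prop:inclusion}, and $\Phi:\mathbb A\to\overline{W_{\bar\kk}}$ is dominant.

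The set $\Phi^{-1}(W_{\bar\kk})$ is therefore open and nonempty in $\mathbb A$. Its $\kk$-points are dense because $\kk$ is infinite, and $\Phi$ maps them into $W$. Thus $W$ is dense in $\overline{W_{\bar\kk}}$. A polynomial over $\kk$ then vanishes on $W$ exactly when it lies in the ideal generated by $E^Q_I$ over $\bar\kk$, that is, in the ideal generated by $E^Q_I$ over $\kk$. All three statements now descend from $\bar\kk$ to $\kk$.
\end{proof}

\begin{cor}\label{cor:order}
Let $I,I'$ lie in the box of $Q$. Then $\overline{W^Q_{I'}}\subseteq\overline{W^Q_I}$ if and only if $\nu_{I'}(a,b)\ge\nu_I(a,b)$ for all $1\le a\le b\le\ell$.
\end{cor}

\begin{proof}
The inequalities imply the inclusion by Theorem~\ref{thm:main}(3). Conversely, assume the inclusion and fix $a\le b$. Lemma~\ref{lem:tropical} gives an $I'$-admissible pair over $\kk$ with $\ord D_{a,b}(LU)=\nu_{I'}(a,b)$. As in the proof above, $LU$ represents an element of $\overline{W^Q_{I'}}$, and hence of $\overline{W^Q_I}$. By \eqref{eq:allreps}, $\nu_{I'}(a,b)\ge\nu_I(a,b)$.
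\end{proof}

For $Q=(u,u-r)$, $I=(k,l)$ and $I'=(k',l')$, the condition reads: $k\le k'$, $l\le l'$, and either $k=k'$ or $k'+l\le r$. So the cases listed in \cite[Corollary 3.8]{BIK} are exactly the cases in which one closure contains the other.

\section{Remarks and Questions}\label{sec:remarks}

In this section $\kk$ is algebraically closed.

\subsection{Intersections of closures}
By Theorem~\ref{thm:main}(3), the intersection $\overline{W^Q_I}\cap\overline{W^Q_{I'}}$ is the set given by \eqref{eq:ineq} with $\max\{\nu_I,\nu_{I'}\}$ in place of $\nu_I$. For two parts we can list its components. Let $Q=(u,u-r)$, $I=(k,l)$ and $I'=(k',l')$, and write $m_{21}=g$ and $m_{12}=t^rh$ in $M_B$. Put
\begin{gather*}
\xi=\max\{k,k'\},\qquad \eta=\max\big\{\min\{l,r-k\},\min\{l',r-k'\}\big\},\\
\zeta=\max\{k+l,k'+l'\},\qquad p=\big(\min\{\xi+\eta,\zeta\}-r\big)_+ .
\end{gather*}

\begin{proposition}
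The intersection $\overline{W^Q_I}\cap\overline{W^Q_{I'}}$ has exactly $p+1$ irreducible components. They are the sets
\[
Z_j=\{B:\ \ord m_{11}\ge\xi,\ \ord m_{22}\ge\eta,\ \ord\det M_B\ge\zeta,\ \ord g\ge j,\ \ord h\ge p-j\},\qquad 0\le j\le p .
\]
\end{proposition}

\begin{proof}
The intersection is defined by the first three conditions. These imply $\ord(gh)\ge p$, since $t^rgh=m_{11}m_{22}-\det M_B$. So the intersection is the union of the $Z_j$. We have $\zeta\le\xi+u-r<u$, and hence $p<u-r$. The matrices whose only nonzero entry is $g=t^j$, or $h=t^{p-j}$, then show that $Z_j$ is contained in no other $Z_{j'}$.

If $\zeta\le\xi+\eta$, the condition on the determinant follows from the other four, and $Z_j$ is a linear space. Suppose that $\zeta>\xi+\eta$. Then $\xi+\eta\ge r$, since otherwise $\eta=\max\{l,l'\}$ and $\zeta\le\xi+\eta$. Hence $r+p=\xi+\eta$. Write $m_{11}=t^\xi x$, $m_{22}=t^\eta y$, $g=t^jg'$ and $h=t^{p-j}h'$. The condition on the determinant becomes
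\[
xy\equiv g'h'\pmod{t^{\zeta-\xi-\eta}}.
\]
Each of $x,y,g',h'$ has at least $\zeta-\xi-\eta$ free coefficients, because $\zeta\le\xi+u-r$. So $Z_j$ is the product of an affine space and a jet scheme of the quadric cone. Such a jet scheme is irreducible: this is clear modulo $t$, and modulo higher powers it is the argument of Lemma~\ref{lem:zero} for a single inner node.
\end{proof}

For $Q=(5,2)$, $I=(1,2)$ and $I'=(2,2)$ we get $p=1$, in agreement with \cite[Example 4.1]{BIK}. We do not know a corresponding description of the components for $\ell\ge3$.

\subsection{Singularities}
Musta\c{t}\u{a} proved that a complex local complete intersection variety has rational singularities if and only if all its jet schemes are irreducible \cite[Theorem 0.1]{Mu}. We use this to show that the closures need not have rational singularities.

\begin{proposition}
Let $\kk=\mathbb C$, $Q=(168,126,77,28)$ and $I=(21,28,28,28)$. Then $\overline{W^Q_I}$ does not have rational singularities.
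\end{proposition}

\begin{proof}
Here $e_1=e_2=e_3=21$, and all four leaves are $\alpha^{21}\beta^{21}$. Let $v_1$ be the first leaf. The inner nodes are $v_2,v_3,v_4$, where $v_b$ has $f_{v_b}=7$ and has as children $v_{b-1}$ and the $b$-th leaf. The linear equations say that $\ord m_{aa}\ge21$. The other equations are coefficients $[t^j]D_{1,b}$ with $j<21b+7(b-1)\le21(b+1)$.

Consider a cycle of length $p\ge2$ in the expansion of $D_{1,b}$, and let $d\ge p-1$ be the difference between its largest and smallest index. The product of its entries has order at least $42d$. This is at least $21p$, and it is at least $21(p+1)$ if $d\ge2$. So, modulo the linear equations, the other equations involve only the variables in \eqref{eq:tri}. By \eqref{eq:product} and Lemma~\ref{lem:one}, the varieties $\overline{W^Q_I}$ and $Z=\Spec\mathcal R/(z-1)$ become isomorphic after multiplication by affine spaces. It suffices to treat $Z$, a complete intersection of dimension $\dim A=10N$.

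Put $y_0=1$ and $y_b=x_{v_b}$. Then $\rho_{v_b}=y_{b-1}$, and $Z$ is defined by
\begin{equation}\label{eq:chain}
y_{b-1}x_b-y_{b-2}\,g_{b-1}h_{b-1}\equiv t^7y_b\pmod{t^N},\qquad b=2,3,4 .
\end{equation}
The points of the sixth jet scheme of $Z$ are the solutions of \eqref{eq:chain} in $T=\mathbb C[t,s]/(t^N,s^7)$. Let $\delta=\dim T=7N$, and let $\mathfrak m=(t,s)$. The jets over the smooth locus of $Z$ form an irreducible open subset of dimension $7\dim Z=10\delta$.

Choose $y_1,y_2,y_3\in\mathfrak m^4$ with pairwise coprime quartic initial forms. Choose any $y_4\in T$, and any units $g_1,g_2,g_3\in T$. These choices depend on $3(\delta-10)+4\delta$ parameters. Equation $b$ of \eqref{eq:chain} is now linear in $(x_b,h_{b-1})$, and its left side ranges over the ideal $(y_{b-1},y_{b-2})$. For $b=2$ this ideal is $T$, so the solutions form an affine space of dimension $\delta$. For $b=3,4$ the ideal has colength $16$ and contains $\mathfrak m^7$, so the solutions form an affine space of dimension $\delta+16$. We obtain a family of jets of dimension
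\[
3(\delta-10)+4\delta+3\delta+32=10\delta+2 .
\]
Hence the sixth jet scheme of $Z$ is reducible, and $Z$ does not have rational singularities.
\end{proof}

It would be interesting to characterize, in terms of the word $\omega_I$, the closures that do have rational singularities.

\end{document}
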